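# An Upper Limit on Resonant Recombination of Atomic Deuterium Adsorbed on Liquid Helium

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the two-body recombination rate of spin-polarized deuterium on liquid helium, integrated over magnetic field, has an upper limit set by the hyperfine constant and by static pair correlations. To leading order in the hyperfine interaction, the limit holds for any number, position and width of Feshbach resonances and for any coupling to the helium. It is sharp in a solvable case. It turns absolute loss rates at a single temperature into a lower bound on the adsorption energy, with no assumption about the recombination cross length. We also exclude one of the two mechanisms proposed for the observed shape of the field dependence.

---

Atomic deuterium (D) adsorbed on superfluid helium is a two-dimensional Fermi gas on a nearly perfect substrate. Unlike hydrogen (H), it has remained far from quantum degeneracy, because it binds more strongly to the liquid and recombines much faster. The same two properties now limit cryogenic sources of D and tritium for spectroscopy and neutrino-mass measurements [1].

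The adsorption energy of H on $^4$He is known accurately, $E_a/k_B=1.14(1)$ K [2]. For D, decay measurements gave 2.6(4) K at 8 T [3] and 3.97(7) K in zero field [4]. Mosk, Reynolds and Hijmans [5] obtained the value now in use [1], 3.1(2) K. They followed optically the temperature dependence of the ratio of surface density $n_2$ to vapor density $n_3$,

$$n_2=n_3\Lambda\,e^{E_a/k_BT},\qquad \Lambda=(2\pi\hbar^2/mk_BT)^{1/2}.\tag{1}$$

They also measured the effective rate constant $K$, defined by $\dot N=-V_eKn_3^2$, in a cell of effective volume $V_e$ and area $A_2$. If $\dot n_2=-K_sn_2^2$ on the surface, then

$$K=K_s\,\frac{A_2}{V_e}\,\Lambda^2e^{2E_a/k_BT}.\tag{2}$$

At 0.30 K they found that $K$ falls by several orders of magnitude as the bias field is raised from 4 to 7 T. Following Refs. [4,6], they attributed this to Feshbach resonances with the $v=21$ levels of D$_2$. They compared the data with lines of the form

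$$K_s=\frac{\Lambda^2}{\tau}\,e^{-(\Delta-E_D)/k_BT},\qquad \Delta=g_e\mu_BB>E_D.\tag{3}$$

The dissociation energies $E_D$ were chosen by hand and the reaction times $\tau$ were adjusted. The data are smoother than a single such line, and two causes were suggested: broadening by the helium, and molecules leaving the surface.

To our knowledge the strength of these surface resonances has been neither calculated nor bounded. As long as $\tau$ is free, any loss rate is compatible with any $E_a$. In this paper we first derive a limit on the total strength of all resonances. We then use it to obtain a bound on $E_a$ that remains valid when resonances are present. Finally we test the two suggested causes.

Limiting a resonance strength by completeness is an old idea, familiar from the sum rules for nuclear reduced widths [7]. Our rate formula has the form of a Franck–Condon spectrum [8], and moment sum rules for such spectra are used in radio-frequency spectroscopy of Fermi gases [9]. Two-body loss has also been related to short-range correlations, with the inelastic amplitude as an input [10]. The bound derived here needs no inelastic input and includes the full dynamics of the liquid.

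## I. THEORETICAL METHODS

We consider two adsorbed atoms on a large area $A$, with electron spins $\mathbf s_j$ and nuclear spins $\mathbf i_j$. The Hamiltonian is

$$H=H_tP_t+H_sP_s+\Delta(s_1^z+s_2^z)+a(\mathbf i_1\cdot\mathbf s_1+\mathbf i_2\cdot\mathbf s_2).\tag{4}$$

Here $P_t$ and $P_s$ project on the electronic triplet and singlet, and $a/h=218.3$ MHz.

The spatial Hamiltonians $H_t$ and $H_s$ contain both D atoms and all the helium atoms, with arbitrary local potentials. They therefore include ripplons, phonons, motion normal to the surface and vibrational relaxation of the molecule. We use only two of their properties:

- The difference $V_x=H_t-H_s$ is the short-ranged exchange potential.
- Derivatives with respect to the lateral separation $\boldsymbol\rho$ of the two D atoms occur only in the term $-(\hbar^2/m)\nabla_\rho^2$.

As in Ref. [5], the gas is nondegenerate, has both electron spins down, and has no nuclear polarization. We work to second order in $a$, as is standard for hydrogen recombination in high field [11]. At 4 T, $(a/\Delta)^2\approx4\times10^{-6}$. We neglect line shifts of order $a/g_e\mu_B\approx8$ mT and the much weaker magnetic dipolar interactions.

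The hyperfine term connects $|{\downarrow\downarrow}\rangle$ to the singlet through the nuclear operator $M=a(i_1^--i_2^-)/2\sqrt2$. Let $\Pi$ exchange the two nuclear spins. For spin 1, $\mathrm{Tr}\,i^+i^-=4$. Since $\mathrm{Tr}[\Pi(X\otimes Y)]=\mathrm{Tr}\,XY$, the traces over the nine nuclear states are

$$\mathrm{Tr}\,M^\dagger M=\frac{a^2}{8}(12+12)=3a^2,\qquad \mathrm{Tr}\,\Pi M^\dagger M=\frac{a^2}{8}(4+4-4-4)=0.\tag{5}$$

The second trace multiplies the exchange term produced by antisymmetrizing the pair, so that term vanishes. We may thus treat the spatial motion as that of distinguishable atoms, with mean square coupling $a^2/3$.

Let $|i\rangle$ be the eigenstates of $H_t$, with energies $E_i$ and thermal probabilities $p_i$. Let $|f\rangle$ be a complete set of eigenstates of $H_s$. There are $N^2/2$ pairs, and each transition to the singlet removes at most two atoms. The golden rule gives

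$$K_s(\Delta)\le C\,A\sum_{i,f}p_i\,|\langle f|i\rangle|^2\,\delta(E_i-E_f-\Delta),\qquad C=\frac{2\pi a^2}{3\hbar}.\tag{6}$$

Equality holds if every singlet pair that is formed ends as a stable molecule. Equation (6) contains both resonant and nonresonant recombination. In particular, on the energy shell $\langle f|i\rangle=\langle f|V_x|i\rangle/\Delta$, which gives the usual $B^{-2}$ law when the final states form a smooth continuum.

Our bounds will involve only static averages in the triplet gas. For an operator $X$ we write $\|X\|^2=A\sum_ip_i\langle i|X^\dagger X|i\rangle$. Two functions $g$ and $t$ are defined by requiring, for every function $w(\rho)$,

$$\|w\|^2=\int w^2g\,d^2\rho,\qquad \|w\,\partial_\rho\|^2=\int w^2\,t\,d^2\rho .\tag{7}$$

Thus $g(\rho)$ is the lateral pair distribution, which tends to 1 at large distance, and $\hbar^2t(\rho)/m$ is the density of radial kinetic energy.

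Applying completeness directly to Eq. (6) gives $\int K_s\,d\Delta\le CA$, which diverges with the area. The divergence comes from distant pairs, which contribute only at $\Delta=0$. We remove them exactly by commuting a cutoff through the Hamiltonian, a standard device in scattering theory.

Let $c(\rho)$ be a real, continuously differentiable function with bounded second derivative. We take $c=1$ for $\rho\le R$ and let it decay exponentially at large $\rho$. Because $(H_t-E_i)|i\rangle=0$,

$$(H_s-E_i)(1-c)|i\rangle=Q|i\rangle,\qquad Q=\frac{\hbar^2}{m}\left[(\nabla^2c)+2c'\partial_\rho\right]-V_x(1-c).\tag{8}$$

We project this on $\langle f|$ and put $x=E_i-E_f$. Then $-x\langle f|(1-c)|i\rangle=\langle f|Q|i\rangle$, so for $x\neq0$

$$\langle f|i\rangle=\langle f|\,(c-Q/x)\,|i\rangle.\tag{9}$$

Both operators on the right act only on close pairs. Neither contains the coupling to the helium or the singlet potential inside $R$.

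## II. THEORETICAL RESULTS

Consider a window $0<\Delta_0\le\Delta\le\Delta_1\le\infty$, and put $\lambda_\pm=\tfrac12(\Delta_0^{-1}\pm\Delta_1^{-1})$. For $x$ in this window, $|x^{-1}-\lambda_+|\le\lambda_-$. Equation (9) then gives

$$|\langle f|i\rangle|\le|\langle f|(c-\lambda_+Q)|i\rangle|+\lambda_-|\langle f|Q|i\rangle|.$$

We insert this in Eq. (6), integrate over the window, and apply Minkowski's inequality to the sum over $i$ and $f$. The operators no longer depend on $f$, so we can extend each sum to all $f$ and use completeness. This gives our central result,

$$\boxed{\;\int_{\Delta_0}^{\Delta_1}K_s\,d\Delta\;\le\;\frac{2\pi a^2}{3\hbar}\Big(\|c-\lambda_+Q\|+\lambda_-\|Q\|\Big)^2\;}\tag{10}$$

for every cutoff $c$. The helium may shift, split or broaden the resonances in any way, but their total area cannot exceed this static quantity.

To make the bound explicit, let $G$ and $q$ be any numbers such that $g\le G$ everywhere and $t\le Gq^2$ for $\rho>R$. Let $|V_x|\le V_Re^{-\gamma(\rho-R)}$ for $\rho>R$. With $\Delta_0=g_e\mu_BB_0$ and $\ell=\hbar/\sqrt{m\Delta_0}$, we claim that

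$$\int_{B_0}^\infty K_s\,dB\;\le\;S(B_0)\equiv\frac{2\pi a^2}{3\hbar g_e\mu_B}\,G\,\pi L^2,\tag{11}$$

where

$$L=\sqrt{R^2+\tfrac{25}{8}R\ell+\tfrac{51}{16}\ell^2}+(1+4q\ell)\sqrt{\tfrac18R\ell+\tfrac3{16}\ell^2}+L_x,\tag{12}$$

$$L_x^2=2\left(\frac{mV_R}{2\hbar^2}\right)^2\left[\frac{24R}{(2\gamma)^5}+\frac{120}{(2\gamma)^6}\right].\tag{13}$$

To derive this, take $\Delta_1=\infty$, so that $\lambda_\pm=1/2\Delta_0$. For $\rho>R$ put $s=(\rho-R)/\ell$, $u=R/\ell$ and $y=s/(u+s)$, and choose $c=(1+s)e^{-s}$. In this region

$$\frac{Q}{2\Delta_0}=\tfrac12(s-1-y)e^{-s}-\ell se^{-s}\partial_\rho-\frac{V_x(1-c)}{2\Delta_0},$$

$$c-\frac{Q}{2\Delta_0}=\tfrac12(3+s+y)e^{-s}+\ell se^{-s}\partial_\rho+\frac{V_x(1-c)}{2\Delta_0}.\tag{14}$$

Inside $R$ these two operators are 0 and 1, respectively.

The area element is $2\pi\ell^2(u+s)\,ds$. We use $(u+s)y=s$, $(u+s)y^2\le s$ and $\int_0^\infty s^ne^{-2s}ds=n!/2^{n+1}$. The integrals over $\rho>R$ are

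$$\int\tfrac14(3+s+y)^2e^{-2s}d^2\rho\le\frac{\pi\ell^2}{2}\left(\frac{25u}{4}+\frac{33}{8}+2+\frac14\right)=\pi\left(\tfrac{25}{8}R\ell+\tfrac{51}{16}\ell^2\right),$$

$$\int\tfrac14(s-1-y)^2e^{-2s}d^2\rho\le\frac{\pi\ell^2}{2}\left(\frac u4+\frac18+0+\frac14\right)=\pi\left(\tfrac18R\ell+\tfrac3{16}\ell^2\right),$$

$$\int\ell^2s^2e^{-2s}d^2\rho=4\ell^2\,\pi\left(\tfrac18R\ell+\tfrac3{16}\ell^2\right).\tag{15}$$

The disk $\rho<R$ adds $\pi R^2$ to the first integral.

For the exchange term, $1-c\le s^2/2$ implies

$$|V_x|(1-c)/\Delta_0\le(mV_R/2\hbar^2)(\rho-R)^2e^{-\gamma(\rho-R)},$$

and the square of the right side integrates to $\pi L_x^2$. Applying the triangle inequality term by term in Eq. (14), together with Eq. (7), gives Eqs. (11)–(13).

The general bound (10) is sharp. To see this, take atoms moving in a plane at $T\to0$ with no triplet interaction, so that $g=1$ and $t=0$. Allow any singlet potential that vanishes outside $R$. With the modified Bessel functions $\mathsf K_n$, define

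$$I_1=\int_{\rho>R}\mathsf K_0(\rho/\ell)\,d^2\rho=2\pi R\ell\,\mathsf K_1(u),$$

$$I_2=\int_{\rho>R}\mathsf K_0^2(\rho/\ell)\,d^2\rho=\pi R^2\left[\mathsf K_1^2(u)-\mathsf K_0^2(u)\right].$$

Let $\chi=1$ inside $R$ and $\chi=(I_1/I_2)\mathsf K_0(\rho/\ell)$ outside. Then

$$\int\chi\,d^2\rho=\int\chi^2d^2\rho=\mathcal A_0\equiv\pi R^2+\frac{4\pi\ell^2\,\mathsf K_1^2(u)}{\mathsf K_1^2(u)-\mathsf K_0^2(u)}.\tag{16}$$

Outside $R$, choose for $c$ the decaying solution of $c-\ell^2\nabla^2c=\chi$ with $c'(R)=0$. Multiplying by $\mathsf K_0$ and using Green's identity gives $c(R)I_1=I_1$, so $c$ is an admissible cutoff. As the window shrinks to $\Delta_0$, the right side of Eq. (10) tends to $C\mathcal A_0$.

Conversely, smooth the step of $\chi$ in a thin layer just inside $R$ to obtain a positive function $\phi$. This is a bound state, of energy $-\Delta_0$, of the potential $(\hbar^2/m)\nabla^2\phi/\phi-\Delta_0$, which vanishes outside $R$. Its line in Eq. (6) has area $C(\int\phi)^2/\int\phi^2$. As the layer becomes thin, this also tends to $C\mathcal A_0$.

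The closed form (11) loses little by comparison. For $R=5$ Å and $B_0=4$ T we have $\mathcal A_0=266$ Å$^2$. Equation (12) with $q=L_x=0$ gives $\pi L^2=313$ Å$^2$, and it covers all higher fields as well.

We now insert numbers for D, for which $\hbar^2/mk_B=24.08$ K Å$^2$ and $C/g_e\mu_B=2.24\times10^7$ T s$^{-1}$. At large distance the exchange splitting is $1.641\,r^{5/2}e^{-2r}$ in atomic units [12]. This is 0.9 K at 5 Å and decays there at a rate of 3.3 Å$^{-1}$. We take $R=5$ Å with the generous values $V_R/k_B=2$ K and $\gamma=2$ Å$^{-1}$, which give $L_x<0.03$ Å.

The constants $G$ and $q$ describe the triplet gas and do not involve the molecular levels. We estimate them from planar motion in the potential

$$V_t=\frac{16\hbar^2}{m}\left(\frac{\sigma^8}{\rho^{10}}-\frac{\sigma^4}{\rho^6}\right),\qquad\sigma=3.69\ \text{Å}.\tag{17}$$

This has the same zero as the true triplet potential [13]. Its minimum is $-5.3$ K at 4.19 Å, compared with the true $-6.5$ K at 4.15 Å.

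The exact zero-energy solution is $\psi_0=e^{-(\sigma/\rho)^4}$. As $T\to0$ this model therefore has $g=\psi_0^2\le1$, and $t=\psi_0'^2\le0.032$ Å$^{-2}$ beyond 5 Å. To allow for finite temperature and for motion out of the plane we adopt $G=2$ and $q=0.2$ Å$^{-1}$, so that $Gq^2=0.08$ Å$^{-2}$. These two values are estimates, not proved bounds for the real surface. Table I depends on them, while Eqs. (10)–(13) do not.

The integrated bound also limits the rate at a single field. Suppose that $K_s$ falls no faster than $e^{-\Delta/k_BT}$, as is true of every superposition of the lines (3). Integrating this exponential in Eq. (11) gives

$$K_s(B_0)\le K_s^{\max}=\frac{g_e\mu_B}{k_BT}\,S(B_0).\tag{18}$$

Likewise, the lines (3) with $E_D\ge\Delta_0$ must satisfy $\sum1/\tau\le1/\tau_{\min}$, where $\tau_{\min}=\Lambda^2/K_s^{\max}$.

**TABLE I.** Limits for $G=2$ and $q=0.2$ Å$^{-1}$. The last three columns are for $T=0.30$ K. The last column uses Eq. (2) with the values $A_2/V_e=9$ cm$^{-1}$ and $E_a/k_B=3.1$ K of Ref. [5].

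| $B_0$ (T) | $\ell$ (Å) | $L$ (Å) | $S$ ($10^{-6}$ cm² T/s) | $K_s^{\max}$ ($10^{-6}$ cm²/s) | $\tau_{\min}$ (ns) | $K^{\max}$ ($10^{-9}$ cm³/s) |
|---|---|---|---|---|---|---|
| 2 | 2.99 | 16.4 | 3.8 | 17 | 3.0 | 7.3 |
| 3 | 2.44 | 13.9 | 2.7 | 12 | 4.1 | 5.2 |
| 4 | 2.12 | 12.5 | 2.2 | 9.8 | 5.1 | 4.2 |
| 5 | 1.89 | 11.6 | 1.9 | 8.4 | 6.0 | 3.6 |
| 8 | 1.50 | 10.0 | 1.4 | 6.4 | 7.9 | 2.7 |

Finally we combine Eqs. (2) and (11). For any measured field interval above $B_0$,

$$E_a\;\ge\;\frac{k_BT}{2}\,\ln\!\left[\frac{V_e}{A_2\Lambda^2\,S(B_0)}\int K\,dB\right].\tag{19}$$

In an inhomogeneous field, $K_s$ in Eq. (2) is a normalized average over the wall. If changing the bias shifts the field profile rigidly, Eq. (11) applies to each element of the wall. Equation (19) then holds with $B_0$ equal to the lowest field on the wall.

## III. DISCUSSION

The decay measurements of $E_a$ [3,4] assume a constant cross length, and Ref. [5] pointed out that resonances can invalidate this assumption. Equation (19) does without it. It also needs no surface signal and no variation of temperature.

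Heating of the adsorbate and depletion by fast recombination both lower $n_2/n_3$ below Eq. (1). They can bias an Arrhenius slope, but they only make Eq. (19) more conservative. The dependence on our estimate of the pair correlations is weak: doubling $G$ lowers the bound by 0.10 K at $T=0.30$ K.

For the cell of Ref. [5] we use the 3 T row of Table I, which allows 1 T for inhomogeneity below the lowest bias field. Equation (19) becomes

$$\frac{E_a}{k_B}\ge3.1\ \mathrm K+(0.15\ \mathrm K)\,\ln\frac{\int K\,dB}{1.2\times10^{-9}\ \mathrm{cm^3\,T/s}}.\tag{20}$$

The data are reported to fall somewhat more slowly than $e^{-\Delta/k_BT}$. The argument of the logarithm may therefore be replaced by $K/(5.2\times10^{-9}\ \mathrm{cm^3/s})$, with $K$ taken at the lowest field. Rates of $2\times10^{-8}$, $10^{-7}$ and $10^{-6}$ cm³/s then require $E_a/k_B$ to be at least 3.3, 3.5 and 3.9 K, respectively.

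The two conclusions of Ref. [5] are thus not independent. A rate above $2\times10^{-8}$ cm³/s under those conditions cannot come from any set of hyperfine-induced two-body resonances if $E_a/k_B$ lies within 3.1(2) K. It would imply stronger adsorption, much stronger triplet correlations than we have allowed, or a different loss process.

The rates of Ref. [5] are published as a graph, and we did not have their numerical values. We therefore give no new value of $E_a$, and we do not decide between 3.1 K and 3.97 K. Equation (20) can be applied directly to those rates.

We next consider the two suggested causes of the smooth field dependence. Broadening by the helium is possible, but it spreads a limited area over a wider range. For $E_a/k_B=3.1$ K, the mean of $K$ between 4 and 7 T cannot exceed $4\times10^{-10}$ cm³/s, whatever the line shape.

The second suggestion was that the weakly bound molecule leaves the surface. Detailed balance limits this channel independently of $E_a$, $a$, $G$ and $q$. A free molecular level with binding energy $D$ and degeneracy $d$ would have the equilibrium density

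$$n_m=\frac d9\,2^{3/2}\Lambda^3n_3^2\,e^{(D-\Delta)/k_BT}.$$

In equilibrium these molecules leave unit area of wall at the rate at which they arrive, $n_mk_BT\Lambda/(\sqrt2\,h)$. Their production from thermal spin-down atoms is part of this outgoing flux and cannot exceed it.

The levels $(v,J)=(21,0)$ and $(21,1)$ have $d=6$ and $d=9$, and both are bound by less than $D_0/k_B=2.5$ K [14]. Counting two atoms per molecule, the loss per unit area obeys

$$\Phi\le\frac{20}{3}\,\frac{k_BT}{h}\,\Lambda^4n_3^2\,e^{(D_0-\Delta)/k_BT}.\tag{21}$$

The product $n_3^2e^{-\Delta/k_BT}$ is the same throughout a magnetically compressed gas, so the field profile does not matter.

At 0.30 K, $B\ge4$ T and $n_3=10^{12}$ cm$^{-3}$, Eq. (21) gives fewer than $10^4$ atoms per cm² per second. The experiment sustained densities of this order with a supply of $10^{12}$–$10^{13}$ atoms per second, most of which recombined in the cell. Desorption of $v=21$ molecules is too slow by many orders of magnitude. If these levels cause the observed loss, the molecule must stay on the helium until it relaxes.

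In conclusion, the total strength of hyperfine-induced recombination of adsorbed deuterium is limited by the static correlations of the spin-polarized gas, whatever the molecule and the liquid do after the spin flip. This restricts the previously free strength of the surface resonances and makes each absolute loss isotherm a lower bound on the adsorption energy. The remaining inputs, $g(\rho)$ and $t(\rho)$, are equilibrium averages. A path-integral calculation with the helium included could determine them and remove our estimate of $G$ and $q$.

---

[1] A. Semakin *et al.*, arXiv:2511.08313.

[2] A. I. Safonov, S. A. Vasilyev, A. A. Kharitonov, S. T. Boldarev, I. I. Lukashevich, and S. Jaakkola, Phys. Rev. Lett. **86**, 3356 (2001).

[3] I. F. Silvera and J. T. M. Walraven, Phys. Rev. Lett. **45**, 1268 (1980); value as quoted in Ref. [5].

[4] T. Arai, M. Yamane, A. Fukuda, and T. Mizusaki, J. Low Temp. Phys. **112**, 373 (1998).

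[5] A. P. Mosk, M. W. Reynolds, and T. W. Hijmans, Phys. Rev. A **64**, 022901 (2001); arXiv:cond-mat/0012072.

[6] M. W. Reynolds, M. E. Hayden, and W. N. Hardy, in *Spin Polarized Quantum Systems*, edited by S. Stringari (World Scientific, 1989), p. 236.

[7] T. Teichmann and E. P. Wigner, Phys. Rev. **87**, 123 (1952).

[8] M. Lax, J. Chem. Phys. **20**, 1752 (1952).

[9] M. Punk and W. Zwerger, Phys. Rev. Lett. **99**, 170404 (2007); G. Baym, C. J. Pethick, Z. Yu, and M. W. Zwierlein, Phys. Rev. Lett. **99**, 190407 (2007).

[10] E. Braaten and H.-W. Hammer, arXiv:1302.5617.

[11] J. M. Greben, A. W. Thomas, and A. J. Berlinsky, Can. J. Phys. **59**, 945 (1981).

[12] C. Herring and M. Flicker, Phys. Rev. **134**, A362 (1964).

[13] W. Kołos and L. Wolniewicz, J. Chem. Phys. **43**, 2429 (1965); Chem. Phys. Lett. **24**, 457 (1974).

[14] J. Komasa, K. Piszczatowski, G. Łach, M. Przybytek, B. Jeziorski, and K. Pachucki, J. Chem. Theory Comput. **7**, 3105 (2011).
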